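\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}^3}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Long orbits and Yamabe minimizers]{Long orbits and limits of Yamabe\\ minimizers in LeBrun conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viaclovsky's compactness theorem for Yamabe
minimizers in LeBrun's self-dual conformal classes on $n\#\CP^2$.
The key fact is that some orbit of the circle action has definite
length in each unit volume minimizer. A single limit based at this
orbit captures all of the volume, so neither bubble trees nor a
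general orbifold compactness theorem is needed. The same estimate
bounds the Yamabe invariant from below independently of the monopole
points, which removes a hypothesis from the original theorem. We also
recover the nonexistence of constant scalar curvature metrics on
compactified hyperk\"ahler ALE spaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Poon's self-dual metrics on $\CP^2\#\CP^2$ \cite{Poon} were followed by
an explicit construction of LeBrun \cite{LeBrun}, which assigns a
self-dual conformal class on $n\#\CP^2$ to any $n$ distinct monopole
points in hyperbolic space $\HH$. These classes degenerate when the
points collide or escape to infinity. In \cite{Via}, Viaclovsky
determined the possible limits of their Yamabe minimizers. Our purpose
is to give a simpler proof of his theorem.

\subsection{The compactness theorem}
Write $Y(M,[g])$ for the Yamabe invariant of a conformal class.
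Monopole points with multiplicities give \emph{LeBrun orbifolds}; see
Section~\ref{monopole}. The group $\ZZ_m\subset{\rm SU}(2)$ is generated
by ${\rm diag}(e^{2\pi i/m},e^{-2\pi i/m})$ and acts on
$S^4\subset\mathbb{C}^2\times\RR$. As usual, \emph{Cheeger--Gromov
convergence} to a compact orbifold means Gromov--Hausdorff convergence,
together with smooth convergence of the metrics, pulled back by
embeddings, away from a finite subset of the limit.

\begin{theorem}\label{main}
For each $n\ge1$ there is a constant $\delta_n>0$ such that every
LeBrun conformal class on $M=n\#\CP^2$ satisfies
\begin{equation}\label{bounds}
\delta_n\le Y(M,[g])\le 12\pi\sqrt2=Y(\CP^2,[g_{FS}]).
\end{equation}
The upper bound is strict if $n\ge2$. Moreover, every sequence of unit
volume Yamabe minimizers in such classes, with $n$ fixed, has a
subsequence converging in the Cheeger--Gromov sense to one of the
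following:
\begin{enumerate}
\item a Yamabe minimizer on a compactified LeBrun orbifold with $k$
monopole points, $1\le k\le n$;
\item the round orbifold $S^4/\ZZ_m$, $2\le m\le n$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{Via}. For $n\ge4$, the lower bound is
obtained there only when the monopole points stay in a compact subset
of $\HH$, and it is a hypothesis of the convergence statement. Whether
this restriction can be removed is part of the first question in
\cite[Section 8]{Via}. We have not found an answer in the literature.

\subsection{Nonexistence on ALE spaces}
The lemma which identifies the limit in case (2) also gives
\cite[Theorem 1.3]{Via}.

\begin{theorem}\label{ale}
Let $(X,g)$ be a hyperk\"ahler ALE $4$-manifold with nontrivial group
$G$ at infinity, and let $(\hat X,[\hat g])$ be its orbifold conformal
compactification. No metric in $[\hat g]$ has constant scalar
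curvature, and
\[
Y_{orb}(\hat X,[\hat g])=Y_{orb}(S^4/G,[g_S])=8\pi\sqrt6\,|G|^{-1/2}.
\]
\end{theorem}

\subsection{Method and earlier work}
The proof in \cite{Via} constructs the bubble tree of a degenerating
sequence and patches Sobolev inequalities across its necks. It then
uses the Gauss--Bonnet and signature formulas to apply the compactness
and irreducibility theorems of Tian--Viaclovsky \cite{TV}, and locates
the limit by descending through the tree. We replace all of this by
Proposition~\ref{long}: if $2\pi\ell$ is the length of the circle orbits
in a unit volume minimizer, then
\[
1\le C_n\,Y^{3/2}\sup\ell,\qquad \sup\ell\le C_n.
\]
These inequalities bound both $Y$ and $\sup\ell$ from below. A long
orbit then tells us where, and at what scale, to take the limit.

Several ingredients are borrowed. The upper bound is Viaclovsky's
computation, which builds on \cite{LNN}. The rescaling of colliding
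monopoles to a Gibbons--Hawking space is LeBrun's \cite{LeBrun}.
Lemma~\ref{local} is the Trudinger--Aubin argument (see \cite{LP}), and
the exclusion of volume loss is in the spirit of Lions \cite{Lions}.
Fibre averages and Hardy inequalities are familiar on ALF spaces
\cite{Auvray}, and inequality \eqref{PS} was applied to Yamabe
constants in \cite{HP}. Lemma~\ref{liouville} rests on Obata's identity
\cite{Obata}, as does the proof of Theorem~\ref{ale} in \cite{Via}. For
smooth manifolds that lemma is contained in \cite{CM,CFP}; see also
\cite{FMM}. We need it for orbifolds and prove it in full. No result of
\cite{Via} is used.

\section{Monopole metrics}\label{monopole}

\subsection{The two constructions}
Let $h$ be the hyperbolic metric, and for $p\in\HH$ put
$\Gamma_p=(e^{2\rho}-1)^{-1}$, where $\rho=d(p,\cdot)$. This function
is harmonic away from $p$. Given $p_1,\dots,p_n$, define
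\begin{equation}\label{ansatz}
V=1+\sum_{i=1}^n\Gamma_{p_i},\qquad g=Vh+V^{-1}\omega^2 .
\end{equation}
Here $\omega$ is a real connection form with $d\omega=*dV$ on a circle
bundle $M^\circ$ over $\HH\setminus\{p_i\}$, with integral $2\pi$ on
each fibre. Orientation-preserving isometries of $\HH$ carry one such
space isometrically to another.

We recall the following from \cite{LeBrun}. If the $p_i$ are distinct,
then adding a point over each $p_i$ and a sphere over $\partial\HH$
gives $M=n\#\CP^2$, and $[g]$ extends smoothly to $M$. Both $g$ and
$d(p_i,\cdot)$ are smooth at the point over $p_i$. If $z$ is the height
in a half-space model, then $z^2g$ is scalar-flat.

A point repeated $m$ times gives an orbifold point with group $\ZZ_m$,
because nearby $g/m$ is the $\ZZ_m$-quotient of the metric built from
$V/m$. For $n=0$ one gets the conformal class of the round $S^4$.
Taking instead $h$ flat and $V=\sum_i(2|y-q_i|)^{-1}$ on $\RR^3$ gives
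the \emph{Gibbons--Hawking orbifolds} \cite{GH}. They are Ricci-flat
and ALE, with the same local groups.

\subsection{The sphere at infinity}
To see how the compactification depends on the $p_i$, we use the Klein
model $\{|x|<1\}$. With $t=1-|x|^2$,
\[
t\,h=|dx|^2+t^{-1}(x\cdot dx)^2,\qquad
\Gamma_p(x)=\frac12\Big(1-\frac{t\,(1-|p|^2)}{(1-x\cdot p)^2}\Big)^{-1/2}-\frac12 .
\]
Thus $\Gamma_p(x)/t$ is jointly smooth for $x\ne p$ in the
\emph{closed} ball, and vanishes when $|p|=1$. Write $V=1+tW$. In
Euclidean notation, $*dV$ is the contraction of
$dx^1\wedge dx^2\wedge dx^3$ with
\begin{equation}\label{flux}
\nabla W-(x\cdot\nabla W+2W)\,x .
\end{equation}
So the associated Hermitian line bundle $L$ and its connection $D$
extend smoothly to $|x|=1$. Away from the monopole points, $M$ is
$\{(x,\zeta):\zeta\in L_x,\ |x|^2+|\zeta|^2=1\}$. Since
$|D\zeta|^2=t^{-1}(x\cdot dx)^2+t\omega^2$, we have
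\begin{equation}\label{compact}
t\,g=V|dx|^2+V^{-1}|D\zeta|^2+W(1+V^{-1})(x\cdot dx)^2 ,
\end{equation}
which is a smooth metric across $\zeta=0$.

\subsection{Pointed limits}

\begin{proposition}\label{limits}
Let $(M_j,g_j)$ be given by \eqref{ansatz} with $n$ monopole points
$p_{j,i}\ne0$. After passing to a subsequence, there are
\begin{itemize}
\item a compactified LeBrun orbifold or a Gibbons--Hawking orbifold
$(N,g_\infty)$, of total multiplicity at most $n$;
\item a finite set $S\subset N$ containing its singular points;
\item equivariant embeddings into $M_j$ of open sets exhausting
$N\setminus S$,
\end{itemize}
under which suitable metrics $\hat g_j$ conformal to $g_j$ converge to
$g_\infty$ in $C^\infty_{loc}(N\setminus S)$. The embeddings preserve
the orbit over $0$, and near this orbit the metrics $V_jg_j$ also
converge smoothly to a metric.
\end{proposition}

\begin{proof}
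Put $\lambda_j=V_j(0)$. Suppose first that $\lambda_j$ is bounded. We
may assume that $p_{j,i}\to q_i$ in the closed ball, and then
$q_i\ne0$. Let $V_\infty$ be the potential of those $q_i$ which lie in
$\HH$, and let $g_\infty$ be the corresponding metric \eqref{compact}.
On the closed ball minus the $q_i$ we have $W_j\to W_\infty$ smoothly,
and hence $*dV_j\to *dV_\infty$ by \eqref{flux}. Take $\hat g_j=tg_j$.

Otherwise we may assume $\lambda_j\to\infty$. In the coordinates
$y=\lambda_jx$, the metrics $h_j=\lambda_j^2h$ converge to the flat
metric, and we may assume
$\lambda_jp_{j,i}\to q_i\in\RR^3\cup\{\infty\}$. The $h_j$-harmonic
functions $V_j'=V_j/\lambda_j$ converge to
\[
V_\infty=\sum_{q_i\ne\infty}\frac1{2|y-q_i|}
\]
locally uniformly, hence smoothly, away from the $q_i$. Since
$V_j'(0)=1$, no $q_i$ is $0$ and some $q_i$ is finite. Let $g_\infty$
be the Gibbons--Hawking metric of $V_\infty$, and take
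\[
\hat g_j=\lambda_jg_j=V_j'h_j+(V_j')^{-1}\omega_j^2,
\qquad\text{noting that } d\omega_j=*_{h_j}dV_j' .
\]

In both cases let $S$ consist of the points of $N$ over the $q_i$. The
base minus the $q_i$ is exhausted by compact simply connected domains.
On each of them the curvature forms converge smoothly. Their periods
lie in $2\pi\ZZ$, so they are eventually constant. Hence the curvature
of $\omega_j$ differs from that of $\omega_\infty$ by $da_j$, and we can
choose $a_j\to0$ smoothly by patching the Poincar\'e lemma over a
finite cover. On a simply connected base the curvature determines a
connection up to isomorphism. We may therefore identify the bundles so
that $\omega_j=\omega_\infty+a_j$. The formulas for $\hat g_j$ and a
diagonal argument give the convergence. Finally, $V_jg_j$ equals
$(V_j/t)\hat g_j$ in the first case and $V_j'\hat g_j$ in the second.
\end{proof}

\section{The Yamabe invariant}\label{yamabe}

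In dimension four the scalar curvature of $u^2g$ is
$u^{-3}(-6\Delta u+R_gu)$. Put
\[
E_g(\varphi)=\int\big(6|\nabla\varphi|^2+R_g\varphi^2\big)\,dv_g .
\]
On a closed manifold $Y=\inf E_g(\varphi)/\|\varphi\|_4^2$. The infimum
is attained, and a unit volume minimizer has scalar curvature $Y$
\cite{LP}. If $u^2g$ has constant scalar curvature $Y$ and $\chi$ has
compact support, conformal invariance gives
\begin{equation}\label{cut}
E_g(\chi u)=\int\big(6|\nabla\chi|^2+Y\chi^2\big)\,dv_{u^2g},
\end{equation}
where the norm on the right is that of $u^2g$.

For the metric \eqref{ansatz} we have $dv_g=V\,dv_h\wedge\omega$, and
$\Delta_gw=V^{-1}\Delta_hw$ if $w$ is a function on $\HH$. Since $z^2g$
is scalar-flat and $\Delta_hz=-z$, it follows that $R_g=-6/V$.

\subsection{The upper bound}
Move $p_1$ to $0$, and let $\Gamma=\Gamma_0$ and
$w=e^{-\rho}=\sqrt t/(1+|x|)$. Then $w^2g$ is smooth on $M$. We have
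$\Delta_hw+w=-4\Gamma w$ and $(1+\Gamma)w^4=\Gamma w^2$, while
\[
\int_{\HH}\Gamma w^2\,dv_h=\pi\int_0^\infty(e^{-2\rho}-e^{-4\rho})\,d\rho=\frac\pi4 .
\]
The total scalar curvature of $w^2g$ is therefore
$48\pi\int\Gamma w^2\,dv_h=12\pi^2$. Its volume is
$2\pi\int Vw^4\,dv_h\ge\pi^2/2$, with strict inequality if $n\ge2$.
This proves the upper bound in Theorem~\ref{main}, including
strictness.

\subsection{A local estimate}

\begin{lemma}\label{local}
Let $g_j$ converge in $C^\infty_{loc}$ to a metric on a connected
$4$-manifold $U$. Suppose that $u_j^2g_j$, with $u_j>0$, has volume at
most $1$ and constant scalar curvature $Y_j\in[0,12\pi\sqrt2]$. Then
for each compact $K\subset U$ there is a constant $C$ with
\[
\sup_Ku_j\le C,\qquad \sup_Ku_j\le C\inf_Ku_j .
\]
A subsequence converges in $C^\infty_{loc}$, either to $0$ or to a
positive function.
\end{lemma}

\begin{proof}
The sharp Sobolev inequality on $\RR^4$ is
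$8\pi\sqrt6\,\|\varphi\|_4^2\le6\|\nabla\varphi\|_2^2$. On a small ball
it holds for $g_j$, $j$ large, with $19\pi$ in place of $8\pi\sqrt6$.
Let $s=11/10$, so that $12\pi\sqrt2\,s<19\pi$. The function $v=u_j^s$
satisfies $-6\Delta v\le s(Y_ju_j^2-R_{g_j})v$. For a cutoff $\eta$ in
the ball, H\"older's inequality and $\|u_j\|_4\le1$ give
\[
19\pi\|\eta v\|_4^2\le 6\|\nabla(\eta v)\|_2^2
=6\int\big(v^2|\nabla\eta|^2-\eta^2v\Delta v\big)
\le C+sY_j\|\eta v\|_4^2 .
\]
So $u_j$ is bounded in $L^{4s}_{loc}$. It solves the linear equation
$6\Delta u_j+(Y_ju_j^2-R_{g_j})u_j=0$, whose potential is now bounded
in $L^{2s}_{loc}$ with $2s>2$. The lemma follows from Moser's local
bound \cite[Theorem 4.1]{HL}, the Harnack inequality
\cite[Theorem 8.20]{GT} and elliptic regularity.
\end{proof}

\subsection{The lower bound}
Put $Q(w)=\int_{\HH}(|\nabla w|^2-w^2)\,dv_h$. We use the classical
Poincar\'e--Sobolev inequality \cite[(1.2)]{MS}, a form of the
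Hardy--Sobolev--Maz'ya inequality:
\begin{equation}\label{PS}
\|w\|_{L^r(\HH)}^2\le C_r\,Q(w),\qquad 2<r\le6,\quad w\in C_c^\infty(\HH).
\end{equation}
In the rest of this section, $C$ denotes constants depending only on
$n$.

\begin{lemma}\label{weighted}
If $0\le w\in C_c^\infty(\HH\setminus\{p_i\})$, then
$\int V^{3/2}w^3\,dv_h\le C\,Q(w)^{3/2}$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_{p_i}$. Since $|\nabla\Gamma|=2\Gamma(1+\Gamma)$,
the function $\psi=\Gamma^{1/2}$ satisfies
$-\Delta\psi=(1+\Gamma)^2\psi$. Multiplying by $w^2/\psi$ and
integrating gives $\int(1+\Gamma)^2w^2\le\int|\nabla w|^2$, so that
$\int\Gamma^2w^2\le Q(w)$. By \eqref{PS} with $r=6$,
\[
\int\Gamma^{3/2}w^3\le\Big(\int\Gamma^2w^2\Big)^{3/4}\Big(\int w^6\Big)^{1/4}\le C\,Q(w)^{3/2}.
\]
Now use $V^{3/2}\le C(1+\sum_i\Gamma_{p_i}^{3/2})$, and \eqref{PS} with
$r=3$ for the first term.
\end{proof}

A bar will denote the average over circle orbits. Let $u^2g$ be a unit
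volume Yamabe minimizer on $M$; it need not be invariant under the
circle. Its orbits have length $2\pi\ell$, where $\ell=V^{-1/2}\bar u$.

\begin{proposition}\label{long}
We have $Y\ge0$, $\sup\ell\le C$ and $1\le C\,Y^{3/2}\sup\ell$.
Consequently $Y$ and $\sup\ell$ have positive lower bounds depending
only on $n$.
\end{proposition}

\begin{proof}
The form $E_g$ is invariant under the circle, and it is nonnegative on
$C_c^\infty(M^\circ)$ because $z^2g$ is scalar-flat. Hence
\[
E_g(\varphi)=E_g(\bar\varphi)+E_g(\varphi-\bar\varphi)\ge E_g(\bar\varphi)=12\pi Q(\bar\varphi).
\]
As $M\setminus M^\circ$ has codimension two, there are invariant
logarithmic cutoffs $\chi_k\in C_c^\infty(M^\circ)$, with
$0\le\chi_k\le1$ and $\chi_k\to1$, whose Dirichlet energy on $M$ tends
to zero. By \eqref{cut}, $E_g(\chi_ku)\to Y$. Thus $Y\ge0$, and
Lemma~\ref{weighted} for $w=\chi_k\bar u$ gives, by Fatou's lemma,
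\begin{equation}\label{L3}
\int_{\HH}V^{3/2}\bar u^3\,dv_h\le C\,Y^{3/2}.
\end{equation}

Next we claim that, everywhere on $M^\circ$,
\begin{equation}\label{harnack}
\ell\le C,\qquad u\le C\bar u .
\end{equation}
If not, there are minimizers $u_j^2g_j$ and points at which
$\ell_j+u_j/\bar u_j\to\infty$. By hyperbolic isometries we may assume
that these points lie over $0$. By Proposition~\ref{limits}, a
subsequence of $V_jg_j$ converges smoothly near the orbit over $0$.
Apply Lemma~\ref{local} to these metrics and the functions
$V_j^{-1/2}u_j$, with $K$ this orbit. It bounds both $\ell_j$ and
$u_j/\bar u_j$ on $K$, a contradiction.

Finally, \eqref{harnack} and \eqref{L3} give
\[
1=\int_{M^\circ}u^4\,dv_g\le C\int_{\HH}V\bar u^4\,dv_h
=C\int_{\HH}\ell\,V^{3/2}\bar u^3\,dv_h\le C\,Y^{3/2}\sup\ell .
\]
The last assertion follows since $\sup\ell\le C$ and
$Y\le12\pi\sqrt2$.
\end{proof}

This completes the proof of \eqref{bounds}.

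\section{The orbifold Yamabe problem}

\begin{lemma}\label{liouville}
Let $(X,g)$ be a complete Ricci-flat ALE $4$-orbifold with isolated
singularities. Suppose that $u>0$ is smooth, $\nabla u\in L^2$ and
$-\Delta u=\kappa u^3$ for a constant $\kappa>0$. Then $X$ is a flat
cone $\RR^4/G$, and $u=(a+b|y|^2)^{-1}$ with $a,b>0$ for a suitable
choice of the vertex.
\end{lemma}

\begin{proof}
Put $\phi=1/u$, $P=\Delta\phi$ and $B=\nabla^2\phi-\frac14Pg$. The
equation reads $\phi P=\kappa+2|\nabla\phi|^2$, and differentiating it
gives $\phi\nabla P=4B(\nabla\phi)$. Since $g$ is Ricci-flat,
$\dv B=\frac34\nabla P$. Thus $\dv(\phi^{-3}B)=0$, and
\[
\dv\big(\phi^{-3}B(\nabla\phi)\big)=\phi^{-3}|B|^2 .
\]
Let $\eta_r$ be a cutoff equal to $1$ on the ball of radius $r$ about a
fixed point and supported in the ball of radius $2r$, with
$|\nabla\eta_r|\le C/r$. Integrating by parts and using Cauchy--Schwarz,
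\[
\int\eta_r^2\phi^{-3}|B|^2\le4\int\phi^{-3}|\nabla\phi|^2|\nabla\eta_r|^2
\le\frac{C}{r^2}\,\|\nabla u\|_2\,\|\eta_{2r}\nabla\log u\|_2 .
\]
In the same way, $-\Delta\log u\ge|\nabla\log u|^2$ gives
$\|\eta_{2r}\nabla\log u\|_2\le2\|\nabla\eta_{2r}\|_2\le Cr$. Letting
$r\to\infty$, we get $B=0$. Then $P$ is a positive constant, so
$\nabla^2\phi=2bg$ with $b>0$.

It follows that $\phi$ is proper and has a minimum point $x_0$. Its
gradient grows linearly, so it generates a one-parameter group of
homotheties fixing $x_0$. Therefore $(X,x_0)$ is isometric to each of
its rescalings, and hence to its tangent cone $\RR^4/G$ at $x_0$. On
this cone $\phi=\phi(x_0)+b|y|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{ale}}
The compactification is a smooth conformal orbifold
\cite[Proposition 12]{CLW}. Suppose that $u^2g\in[\hat g]$ has constant
scalar curvature $R$. Applying \eqref{cut} to cutoffs of the point at
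infinity gives $6\int_X|\nabla u|^2\,dv_g\le R\Vol(u^2g)<\infty$. Since
$g$ has infinite volume, $u$ is not constant, and so $R>0$. By
Lemma~\ref{liouville}, the smooth manifold $X$ is a flat cone, hence is
$\RR^4$. This is impossible because $G$ is nontrivial.

A compact $4$-orbifold with one singular point, of group $G$, satisfies
$Y_{orb}\le8\pi\sqrt6\,|G|^{-1/2}$ \cite[Theorem B]{AB}, and has a
Yamabe minimizer if the inequality is strict \cite[Theorem 3.1]{Aku}.
So equality holds for $\hat X$. The round metric on $S^4/G$ has this
same Yamabe energy, and lifting test functions to $S^4$ shows that it
is a minimizer. \qed

\section{Orbifold convergence}

We finish the proof of Theorem~\ref{main}. Let $\tilde g_j$ be unit
volume minimizers on $M_j$, and assume that $Y_j\to Y$. By
\eqref{bounds}, $0<Y\le12\pi\sqrt2$. By Proposition~\ref{long}, after
applying hyperbolic isometries, the orbit over $0$ has
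$\tilde g_j$-length bounded away from zero.

Apply Proposition~\ref{limits} and write $\tilde g_j=u_j^2\hat g_j$.
The $u_j$ cannot tend to zero uniformly on the orbit over $0$. So by
Lemma~\ref{local}, along a subsequence,
\[
\tilde g_j\to\tilde g=u^2g_\infty\quad\text{in }C^\infty_{loc}(N\setminus S),\qquad u>0 .
\]
The limit has scalar curvature $Y$ and volume $\nu\in(0,1]$.

\subsection{No volume is lost}
The definition of $Y_j$ gives, in the metric $\tilde g_j$,
\begin{equation}\label{sob}
Y_j\|\chi\|_4^2\le6\|\nabla\chi\|_2^2+Y_j\|\chi\|_2^2 .
\end{equation}
For $\chi\in C_c^\infty(N\setminus S)$ this passes to the limit. Choose
logarithmic cutoffs $\chi_k\in C_c^\infty(N\setminus S)$, with
$0\le\chi_k\le1$ and $\chi_k\to1$, such that
$\int|\nabla\chi_k|^4\to0$. They exist both at the points of $S$ and on
an ALE end. This integral is conformally invariant and $\tilde g$ has
finite volume, so $\|\nabla\chi_k\|_2\to0$ in the metric $\tilde g$.
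Thus \eqref{sob} gives $Y\nu^{1/2}\le Y\nu$, that is, $\nu=1$.

\subsection{Identifying the limit}
By \eqref{cut}, $E_{g_\infty}(\chi_ku)$ is bounded. Also $u\in L^4$,
and either $N$ is compact or $R_{g_\infty}=0$. It follows that
$\nabla u\in L^2(N,g_\infty)$. Points have zero capacity, so in a
uniformizing chart about a point of $S$ the function $u$ is a $W^{1,2}$
weak solution of the Yamabe equation. Such solutions are smooth
\cite[Theorem 3]{Tru}, and $u$ is positive by the strong maximum
principle.

If $N$ is a LeBrun orbifold, then the limit of \eqref{sob} extends by
density to all smooth $\chi$, and $\tilde g$ is a Yamabe minimizer. If
$N$ had no monopole points it would be the conformal sphere, giving
$Y=8\pi\sqrt6>12\pi\sqrt2$. So we are in case (1).

If $N$ is a Gibbons--Hawking orbifold, then Lemma~\ref{liouville}
applies. The group of the cone is a local group of $N$, hence $\ZZ_m$
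with $m\le n$. After we add the point at infinity to both $N$ and $S$,
$\tilde g$ is the round metric of volume $1$ on $S^4/\ZZ_m$. Its scalar
curvature is $Y=8\pi\sqrt6/\sqrt m$, so $m\ge2$ and we are in case (2).

\subsection{Gromov--Hausdorff convergence}
In both cases $(N,\tilde g)$ is now a compact orbifold of volume $1$.
We first recall why \eqref{sob} prevents collapse; compare
\cite{Aku94}. Let $v(s)$ be the volume of the ball of radius $s$ about
a point of $M_j$, and suppose $v(r)\le1/4$. For $s\le r$, the function
$\chi=(s-\operatorname{dist})_+$ satisfies
$\|\chi\|_2^2\le\frac12\|\chi\|_4^2$, so \eqref{sob} gives
$Y_j(s/2)^2v(s/2)^{1/2}\le12\,v(s)$. Hence the positive number
$\sigma=\inf_{s\le r}v(s)/s^4$ satisfies $Y_j\sigma^{1/2}\le192\,\sigma$,
and
\begin{equation}\label{vol}
v(r)\ge(\delta_n/192)^2r^4 .
\end{equation}

For small $\epsilon>0$, let $K$ be the complement in $N$ of the open
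$\epsilon$-balls about the points of $S$, and let $K_j\subset M_j$ be
its image. Below, $C$ is independent of $\epsilon$, and $j$ is large
depending on $\epsilon$. Since $\nu=1$, the set $M_j\setminus K_j$ has
volume at most $C\epsilon^4$. By \eqref{vol}, $K_j$ is therefore
$C\epsilon$-dense in $M_j$.

Each component of $\partial K_j$ has intrinsic diameter at most
$C\epsilon$, and it separates $M_j$ because $M_j$ is simply connected.
A path which leaves $K_j$ through one component can thus return only
through the same one. Replace the part of the path between its first
and last visits to that component by a path within the component.
Doing this for each component shows that the intrinsic distance of
$K_j$ exceeds the distance of $M_j$ by at most $C\epsilon$. The same
holds for $K\subset N$, and the intrinsic distances of $K_j$ converge
uniformly to that of $K$. Hence
$\limsup_j d_{GH}(M_j,N)\le C\epsilon$. Letting $\epsilon\to0$
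completes the proof of Theorem~\ref{main}. \qed

\section{Questions}
Two questions from \cite{Via} are left open by this argument.
\begin{itemize}
\item Is the best value of $\delta_n$, for $n\ge2$, equal to
$8\pi\sqrt6/\sqrt n$? Our constant is not explicit, because
\eqref{harnack} is proved by compactness.
\item When $n\ge3$ points merge into one, which of the two cases of
Theorem~\ref{main} occurs? In the terms used here, this asks whether
$V$ stays bounded at the long orbits.
\end{itemize}

\begin{thebibliography}{LNN97}

\bibitem[Aku94]{Aku94} K. Akutagawa, \emph{Yamabe metrics of positive
scalar curvature and conformally flat manifolds}, Differential Geom.
Appl. \textbf{4} (1994), 239--258.

\bibitem[Aku12]{Aku} K. Akutagawa, \emph{Computations of the orbifold
Yamabe invariant}, Math. Z. \textbf{271} (2012), 611--625.

\bibitem[AB04]{AB} K. Akutagawa and B. Botvinnik, \emph{The Yamabe
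invariants of orbifolds and cylindrical manifolds, and $L^2$-harmonic
spinors}, J. Reine Angew. Math. \textbf{574} (2004), 121--146.

\bibitem[Auv12]{Auvray} H. Auvray, \emph{From ALE to ALF gravitational
instantons}, arXiv:1210.1654.

\bibitem[CM22]{CM} G. Catino and D. D. Monticelli, \emph{Semilinear
elliptic equations on manifolds with nonnegative Ricci curvature},
arXiv:2203.03345.

\bibitem[CLW08]{CLW} X. Chen, C. LeBrun and B. Weber, \emph{On
conformally K\"ahler, Einstein manifolds}, J. Amer. Math. Soc.
\textbf{21} (2008), 1137--1168.

\bibitem[CFP24]{CFP} G. Ciraolo, A. Farina and C. C. Polvara,
\emph{Classification results, rigidity theorems and semilinear PDEs on
Riemannian manifolds: a P-function approach}, arXiv:2406.13699.

\bibitem[FMM22]{FMM} M. Fogagnolo, A. Malchiodi and L. Mazzieri,
\emph{A note on the critical Laplace equation and Ricci curvature},
arXiv:2203.04678.

\bibitem[GH78]{GH} G. W. Gibbons and S. W. Hawking, \emph{Gravitational
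multi-instantons}, Phys. Lett. B \textbf{78} (1978), 430--432.

\bibitem[GT83]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic
partial differential equations of second order}, 2nd ed., Springer,
1983.

\bibitem[HL11]{HL} Q. Han and F. Lin, \emph{Elliptic partial
differential equations}, 2nd ed., Courant Lecture Notes, vol.~1, 2011.

\bibitem[HP13]{HP} G. Henry and J. Petean, \emph{A note on Yamabe
constants of products with hyperbolic spaces}, arXiv:1302.1249.

\bibitem[LeB91]{LeBrun} C. LeBrun, \emph{Explicit self-dual metrics on
$\CP_2\#\cdots\#\CP_2$}, J. Differential Geom. \textbf{34} (1991),
223--253.

\bibitem[LNN97]{LNN} C. LeBrun, S. Nayatani and T. Nitta,
\emph{Self-dual manifolds with positive Ricci curvature}, Math. Z.
\textbf{224} (1997), 49--63.

\bibitem[LP87]{LP} J. M. Lee and T. H. Parker, \emph{The Yamabe
problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem[Lio85]{Lions} P.-L. Lions, \emph{The concentration-compactness
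principle in the calculus of variations. The limit case, I}, Rev. Mat.
Iberoamericana \textbf{1} (1985), 145--201.

\bibitem[MS08]{MS} G. Mancini and K. Sandeep, \emph{On a semilinear
elliptic equation in $\mathbb{H}^n$}, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) \textbf{7} (2008), 635--671.

\bibitem[Oba71]{Obata} M. Obata, \emph{The conjectures on conformal
transformations of Riemannian manifolds}, J. Differential Geom.
\textbf{6} (1971), 247--258.

\bibitem[Poo86]{Poon} Y. S. Poon, \emph{Compact self-dual manifolds
with positive scalar curvature}, J. Differential Geom. \textbf{24}
(1986), 97--132.

\bibitem[TV05]{TV} G. Tian and J. Viaclovsky, \emph{Moduli spaces of
critical Riemannian metrics in dimension four}, Adv. Math. \textbf{196}
(2005), 346--372.

\bibitem[Tru68]{Tru} N. S. Trudinger, \emph{Remarks concerning the
conformal deformation of Riemannian structures on compact manifolds},
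Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 265--274.

\bibitem[Via10]{Via} J. A. Viaclovsky, \emph{Monopole metrics and the
orbifold Yamabe problem}, Ann. Inst. Fourier (Grenoble) \textbf{60}
(2010), 2503--2543; arXiv:1002.2119.

\end{thebibliography}
\end{document}
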